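\documentclass[oneside,11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\def\co{\colon\thinspace}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Lk}{\mathrm{Lk}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}

\begin{document}
\title[On polyhedral products that are manifolds]{On polyhedral products that are manifolds, and their smooth symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, for all pairs of compact polyhedra, when a polyhedral product is a homology, PL, topological or smoothable manifold. This was known for pairs of disks and spheres. For an arbitrary closed subgroup of the group acting coordinatewise on a (real) moment-angle manifold, we give a combinatorial criterion for local linearity, and prove that a locally linear action is smoothable if one mod $2$ homology class, formed from Rochlin invariants of links, vanishes. In particular, every moment-angle manifold over a complex with $m$ vertices has a $T^{m-2}$-invariant smooth structure. The condition on the class cannot be dropped: some subtori act locally linearly, but not smoothly in any smooth structure.
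\end{abstract}

\maketitle

\section{Introduction}
Fix a simplicial complex $K$ whose vertices are the elements of $[m]=\{1,\ldots,m\}$, and pairs of spaces $(X_i,A_i)$, $i\in[m]$. Their \emph{polyhedral product} \cite{BBCG10} is
\[
(\underline X,\underline A)^K=\Bigl\{x\in\prod_{i=1}^mX_i\Bigm|\sigma_x\in K\Bigr\},
\qquad \sigma_x=\{i\mid x_i\notin A_i\}.
\]
The basic cases are the real moment-angle complex $(D^1,S^0)^K$, with its coordinatewise action of $\Z_2^m$, and the moment-angle complex $(D^2,S^1)^K$, with its action of $T^m$. We consider two questions, in which, as everywhere below, a manifold has no boundary unless we say so.
\begin{enumerate}
\item[(Q-1)] When is $(\underline X,\underline A)^K$ a manifold, and when can it be smoothed?
\item[(Q-2)] Which subgroups of $\Z_2^m$ or $T^m$ act smoothly, for a suitable smooth structure on the (real) moment-angle complex?
\end{enumerate}

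For pairs of disks and their boundaries, (Q-1) is settled. Extending a theorem of Davis on flag complexes \cite[Theorem 10.6.1]{Dav08}, Cai \cite[Section 2]{Cai17} proved that such a product is a topological manifold exactly when $K$ is a generalized homology sphere, which has to be simply connected if all disks are intervals and $\dim K\geq2$. Panov and Ustinovsky \cite{PU12} smoothed $(D^2,S^1)^K$ when $K$ comes from a complete fan. Recently Choi and Jang \cite[Theorem 1]{CJ26} showed that all of Cai's manifolds have stably parallelizable smooth structures.

We answer (Q-1) for all pairs of compact polyhedra (see Theorem \ref{thm:char} and Remark \ref{rem:general}). Once the evident Cartesian factors are split off, the product is a homology manifold exactly when $K$ is a generalized homology sphere and each $X_i$ is a homology manifold with boundary $A_i$.\footnote{For a related result on compositions of simplicial complexes, see Ayzenberg \cite{Ayz13}.} Apart from two explicit families of exceptions it is then a topological manifold, however singular the $X_i$ may be. This manifold is smoothable exactly when every $X_i$, with an open collar attached, is smoothable after multiplication by a Euclidean space.

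For (Q-2), the theorem of Choi and Jang deals with the trivial subgroup. The whole group is treated in \cite[Theorem 2]{CJ26} and by Davis \cite{Dav14}: it acts smoothly if and only if all links in $K$ are spheres. We consider an arbitrary closed subgroup $H$. Theorem \ref{thm:equi} characterizes local linearity by the simple connectivity of certain links, and shows that a locally linear action is smoothable if a single class $\mu_H(K)$ vanishes. The class is zero in both of the known cases, and also whenever no orbit-type stratum of the quotient has dimension $3$ or $4$. It follows that, for \emph{every} generalized homology $(n-1)$--sphere $K$, each coordinate subtorus $T^{m-2}$ and each closed subgroup of dimension at most $m-n+1$ acts smoothly on $(D^2,S^1)^K$ in some smooth structure (see Corollary \ref{cor:sub}).

One might hope that local linearity is always enough. Theorem \ref{thm:non} shows that it is not: for each $n\geq4$ there are locally linear, non-smoothable actions of subtori of dimension $m-n+3$. We do not decide smoothability in every case with $\mu_H(K)\neq0$ (see Remark \ref{rem:open}).

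The proofs rest on the smoothing theory of Kirby and Siebenmann \cite{KS77}. Smoothing an orbit space face by face is the approach of Davis \cite{Dav14}, and induction over orbit types is familiar from the work of Lashof and Rothenberg \cite{LR78}. The cycle formed by Rochlin invariants of links is classical (see \cite{Sie70}, \cite{GS80}). Here we first smooth a stabilization of the orbit space, and then remove the stabilization along the strata of $H$ only.

Section \ref{sec:char} contains the characterization theorem, Section \ref{sec:equi} the results on subgroups, and Section \ref{sec:non} the non-smoothable actions. The smoothing of the stabilized orbit space, Proposition \ref{prop:collar}, is used in Sections \ref{sec:char} and \ref{sec:equi}; its proof is left to Section \ref{sec:proof}.

\section{The characterization theorem}\label{sec:char}
We write $\#\sigma$ for the cardinality of a simplex and $\Lk(\sigma)$ for its link in $K$. The complex $K$ is a \emph{generalized homology $(n-1)$--sphere} if $\Lk(\sigma)$ has the integral homology of $S^{n-1-\#\sigma}$ for every $\sigma\in K$, including $\sigma=\emptyset$. Equivalently, the open cone on $|K|$ is a homology $n$--manifold. All our homology manifolds are polyhedra. We call a homology manifold $Y$ \emph{stably smoothable} if $Y\times\R^k$ has a smooth structure for some $k$.

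Put $P=([0,1],\{1\})^K$, and for $\sigma\in K$ put
\[
P_\sigma=\{p\in P\mid p_i=0 \text{ for } i\in\sigma\},\qquad
P_\sigma^\circ=\{p\in P_\sigma\mid p_j>0\text{ for } j\notin\sigma\}.
\]
Then $P_\sigma$ is the cone on $|\Lk(\sigma)|$, with base $\bigcup_{\tau\supsetneq\sigma}P_\tau$, and $P_\sigma^\circ$ is the open cone (cf.~\cite[Lemma 2.1]{Cai17}). With $P^\circ=P^\circ_\emptyset$ and $0<\eps\leq1$, we have
\begin{equation}\label{eq:collar}
\{p\in P^\circ\mid p_i<\eps\text{ for } i\in\sigma\}=(0,\eps)^\sigma\times P^\circ_\sigma .
\end{equation}

We shall use the following known results.
\begin{enumerate}
\item[(T1)] (Edwards--Freedman; see \cite[Theorem 10.4.10]{Dav08}.) A homology manifold of dimension $\geq3$ is a topological manifold if and only if the link of each point is simply connected. In dimensions $\leq3$ every homology manifold is a manifold. The join of a connected polyhedron with a non-empty one is simply connected, so a product of two homology manifolds of positive dimension is a topological manifold.

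\item[(T2)] A polyhedron which is a topological manifold of dimension $\leq4$ is a PL manifold, by the Poincar\'e conjecture \cite{MT07}. On such a manifold, a compatible smooth structure given near a closed subset extends to a global compatible smooth structure \cite{HM74}.

\item[(T3)] (\cite[Essay I, Theorems 4.1 and 5.1]{KS77}.) Let $V$ be a topological manifold of dimension $\geq5$, and $\Theta$ a smooth structure on $V\times\R^s$ which is a product with $\R^s$ over a neighborhood of a closed set $C\subset V$. There is an isotopy $h_t$ of $V\times\R^s$, starting at the identity and fixed over a neighborhood of $C$, such that $h_1^*\Theta=\theta\times\R^s$ for a smooth structure $\theta$ on $V$. The isotopy can be made smaller than any positive continuous function. So if $V\times\R^s$ is open in a larger manifold, we may assume that $h_t$ extends by the identity.

\item[(T4)] (\cite[Essays IV and V]{KS77}.) On a topological manifold $W$ of dimension $\geq5$, the obstructions to extending a smooth structure given near a closed set $C$ lie in $H^{k+1}(W,C;\pi_k(\mathrm{Top}/\mathrm O))$. For $k\leq6$ the only non-zero coefficient group is $\pi_3=\Z_2$. The corresponding obstruction, the \emph{Kirby--Siebenmann class}, is natural under open embeddings and under shrinking $C$. Suppose that $W$ is the product of $\R^s$, $s\geq1$, with the open cone on a homology $3$--sphere $\Sigma$, that $C$ is the product of $\R^s$ with the complement of a smaller open cone, and that the structure near $C$ is compatible with the PL one. Then this class is the Rochlin invariant $\mu(\Sigma)\in\Z_2=H^4(W,C;\Z_2)$ (see \cite{Sie70}, \cite{GS80}).

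\item[(T5)] A proper surjection of polyhedra whose point inverses are contractible polyhedra is a homotopy equivalence over every open set \cite{Lac77}. If source and target are topological manifolds of the same dimension $\geq5$, the map can be approximated by homeomorphisms \cite{Sie72}.
\end{enumerate}

For a pair $(X,A)$ of compact polyhedra, let $\wh X=X\cup A\times[0,1)$, where $A$ is identified with $A\times\{0\}$. When $X$ is a manifold with boundary $A$, this space is homeomorphic to the interior of $X$.

\begin{thm}\label{thm:char}
Let $(X_i,A_i)$ be pairs of compact polyhedra with $X_i$ connected and $\emptyset\neq A_i\neq X_i$. Suppose that $K$ is not a cone. Put $Z=(\underline X,\underline A)^K$, $n=\dim K+1$ and $d_i=\dim \wh X_i$.
\begin{enumerate}
\item $Z$ is a homology manifold (resp.~a PL manifold) if and only if $K$ is a generalized homology sphere (resp.~a PL sphere) and every $\wh X_i$ is a homology manifold (resp.~a PL manifold). Its dimension is then $N=n+\sum_i(d_i-1)$.
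\item Suppose that $Z$ is a homology manifold. It fails to be a topological manifold exactly in the following cases:
\begin{enumerate}
\item all $d_i=1$, $n\geq3$, and $|K|$ is not simply connected;
\item $[m]=\{i,j\}$, $d_j=1$, and $\wh X_i$ is not a topological manifold.
\end{enumerate}
\item Suppose that $Z$ is a homology manifold. It is stably smoothable if and only if every $\wh X_i$ is. It is smoothable if and only if, in addition, it is a topological manifold.
\end{enumerate}
\end{thm}

\begin{remark}\label{rem:general}
The hypotheses lose no generality. For arbitrary compact polyhedral pairs, $Z$ is a disjoint union of polyhedral products of components of the $X_i$. If $A_i$ is $\emptyset$ or $X_i$, or if $i$ is a cone vertex, then $X_i$ splits off as a Cartesian factor. If, after such a splitting, $i$ is no longer a vertex of the remaining complex, then $A_i$ splits off. So $Z$ is a disjoint union of Cartesian products, whose factors are components of the $X_i$ and $A_i$ and at most one space as in the theorem. A product of two or more polyhedra of positive dimension is a homology (resp.~PL) manifold if and only if its factors are. It is then a topological manifold by (T1), and by (T2) and (T3) it is smoothable if and only if its factors are stably smoothable.
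\end{remark}

The smooth part of the theorem depends on a proposition which we state in the form needed in Section \ref{sec:equi}. For a generalized homology $(n-1)$--sphere $K$, define the \emph{Rochlin chain}
\begin{equation}\label{eq:chain}
c_K=\sum_{\sigma\in K,\ \#\sigma=n-4}\mu(\Lk(\sigma))\,\sigma\ \in\ \wt C_{n-5}(K;\Z_2)
\end{equation}
in the augmented chain complex. It is zero for $n\leq3$. A subcomplex of $K$ is allowed to be \emph{void}, that is, to contain not even $\emptyset$.

\begin{prop}\label{prop:collar}
Let $K$ be a generalized homology $(n-1)$--sphere, and $L$ a subcomplex such that $\Lk(\sigma)$ is a PL sphere of dimension $\leq3$ for all $\sigma\in K\setminus L$. Then $c_K$ is a cycle of $L$. If it is a boundary in $L$, there are $\eps\in(0,1)$ and smooth structures $\Theta_\sigma$ on $P_\sigma^\circ\times\R^5$, $\sigma\in K$, such that
\begin{enumerate}
\item[(i)] for $\sigma\subset\tau$, the restriction of $\Theta_\sigma$ to $(0,\eps)^{\tau\setminus\sigma}\times P_\tau^\circ\times\R^5$ is $(0,\eps)^{\tau\setminus\sigma}\times\Theta_\tau$;
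\item[(ii)] for $\sigma\in K\setminus L$, we have $\Theta_\sigma=\theta_\sigma\times\R^5$ for a smooth structure $\theta_\sigma$ on $P^\circ_\sigma$.
\end{enumerate}
Since $\wt H_{n-5}(K;\Z_2)=0$, the choice $L=K$ shows that structures satisfying {\rm(i)} always exist.
\end{prop}

Call $a\in A_i$ \emph{regular} if near $a$ the pair $(X_i,A_i)$ is PL homeomorphic to $(\R^k\times[0,1),\R^k\times\{0\})$ for some $k$.

\begin{lem}\label{lem:reg}
In the situation of Theorem \ref{thm:char}, if $Z$ is a homology manifold, then every $A_i$ has a regular point.
\end{lem}
\begin{proof}
Triangulate all the pairs, so that $Z$ is a complex whose cells are products of simplices. It is connected: any point can be moved into $\prod_jA_j$, and points of $\prod_jA_j$ can be joined by moving one coordinate at a time. Let $N=\dim Z$. Each $(N-1)$-cell lies in exactly two $N$-cells, and any two $N$-cells are joined by a chain of adjacent ones.

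Fix $i$. As $K$ is not a cone, some maximal simplex $\sigma$ misses $i$. The set $\prod_{j\in\sigma}(X_j\setminus A_j)\times\prod_{j\notin\sigma}A_j$ is open in $Z$ and non-empty. Hence its factor $A_i$ is a homology manifold, and some $N$-cell has its $i$-th factor in $A_i$. Since $\{x_i\notin A_i\}$ is also open and non-empty, some $N$-cell does not. So there are adjacent $N$-cells $c$ and $s'\times t$, where the $i$-th factor of $c$ lies in $A_i$, and $s'\not\subset A_i$ is the $i$-th factor of the other cell. Their common face is $s\times t$, with $s\subset A_i$ a facet of $s'$.

We have $X_i\times t\subset Z$. Therefore $\dim X_i=\dim s+1$, and every simplex of $X_i$ properly containing $s$ gives an $N$-cell containing $s\times t$. If one such simplex lay in the homology manifold $A_i$, then two would, and together with $s'$ we would get three $N$-cells. So none lies in $A_i$. As $c$ is one of the two $N$-cells containing $s\times t$, it follows that $s'$ is the only simplex properly containing $s$. The interior points of $s$ are regular.
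\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:char}]
(1) Let $Z$ be a homology (resp.~PL) manifold. A point whose coordinates are all regular has a neighborhood $\R^k\times P^\circ$, so $K$ is a generalized homology (resp.~PL) sphere. Given $i$, choose a maximal simplex $\rho\cup\{i\}$ with $i\notin\rho$. Then $\Lk(\rho)$ consists of two vertices $i,j$. Restrict $x_l$ to a small open ball in $X_l\setminus A_l$ for $l\in\rho$, and to a small neighborhood of a regular point for $l\notin\rho\cup\{i\}$. This defines an open subset of $Z$ of the form
\begin{equation}\label{eq:slice}
\R^k\times\bigl(X_i\times\{0\}\cup A_i\times[0,1)\bigr)=\R^k\times\wh X_i ,
\end{equation}
in which $[0,1)$ is the normal coordinate in $X_j$. Hence $\wh X_i$ is a homology (resp.~PL) manifold.

Conversely, let $K$ be a generalized homology sphere and the $\wh X_i$ homology manifolds. Then $A_i$ is a homology $(d_i-1)$--manifold. Let $Z^+$ be the polyhedral product over $K$ of the pairs $(X_i\cup A_i\times[0,1],\,A_i\times\{1\})$. Denote the collar coordinates by $t_i$, with $t_i=0$ on $X_i$. For any $\eps\in(0,1]$, the space $Z^+$ is covered by the open sets
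\begin{equation}\label{eq:charts}
\begin{split}
V_\sigma&=\{t_i<\eps\text{ for } i\in\sigma,\ t_j>0\text{ for } j\notin\sigma\}\\
&=\prod_{i\in\sigma}\bigl(X_i\cup A_i\times[0,\eps)\bigr)\times\prod_{j\notin\sigma}A_j\times P_\sigma^\circ ,
\qquad \sigma\in K.
\end{split}
\end{equation}
So it is a homology $N$--manifold, with $N$ as stated. Collapsing the collars gives a surjection $r\co Z^+\to Z$, and $r^{-1}(x)\cong P_{\sigma_x}$ is contractible. By (T5) and duality,
\[
H_*(Z,Z\setminus x)\cong H_*(Z^+,Z^+\setminus r^{-1}(x))\cong H^{N-*}(r^{-1}(x)).
\]
Thus $Z$ is a homology $N$--manifold.

For $a\in A_i$, let $(E_i,F_i)$ be the link of $a$ in $(X_i,A_i)$. Its link in $\wh X_i$ is $E_i\cup\mathrm{cone}(F_i)$. So $E_i$ is the complement of an open vertex star in a generalized homology sphere, and is acyclic. If $\wh X_i$ is a PL manifold, then $E_i$ is a PL ball with boundary $F_i$, by Newman's theorem \cite[Corollary 3.13]{RS72}, and $a$ is regular. In this case each $x\in Z$ has a neighborhood $\R^k\times P^\circ_{\sigma_x}$, which is a PL manifold if $K$ is a PL sphere.

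(2) If all $d_i=1$, then $Z=(D^1,S^0)^K$, and the claim is \cite[Theorem 2.3]{Cai17}. If $[m]=\{i,j\}$ and $d_j=1$, then $Z=X_i\times\{0,1\}\cup A_i\times[0,1]$ is covered by two open copies of $\wh X_i$, and the claim is clear. Exclude these cases. Then
\[
q=\sum_i(d_i-1)\geq1,\qquad N-d_i=n-1+\sum_{j\neq i}(d_j-1)\geq1\quad\text{for all } i .
\]
We show that $Z$ is a manifold near each point $x$. If $i\in\sigma_x$, then a neighborhood of $x$ is a product of polyhedra of dimensions $d_i$ and $N-d_i$, and (T1) applies. Let $\sigma_x=\emptyset$. If $q=1$, then all $d_i\leq2$, so all coordinates of $x$ are regular. Now $x$ has a neighborhood $\R\times P^\circ$, and (T1) applies again.

Let $q\geq2$. With $(E_i,F_i)$ the link of $x_i$, the link of $x$ is the union of the joins
\[
\Lambda_\tau=\Bigl(\mathop{*}_{i\in\tau}E_i\Bigr)*\Bigl(\mathop{*}_{j\notin\tau}F_j\Bigr),\qquad\tau\in K,
\]
and $\Lambda_\tau\cap\Lambda_{\tau'}=\Lambda_{\tau\cap\tau'}$. The space $\Lambda_\emptyset$ has the homology of $S^{q-1}$, so it is non-empty and connected. If $i\in\tau$, then $\Lambda_\tau$ is the join of the connected polyhedron $E_i$ with a further factor. For maximal $\tau$ this factor has dimension $N-d_i-1\geq0$. Thus all $\Lambda_\tau$ are connected, and those with $\tau$ maximal are simply connected. By van Kampen's theorem their union is simply connected, and (T1) finishes the proof.

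(3) If $Z$ is stably smoothable, then so is $\wh X_i$, by \eqref{eq:slice}. Conversely, choose $k\geq5$ and smooth structures on all $\wh X_i\times\R^k$. By (T1) and (T3) we may assume that on $A_i\times(0,1)\times\R^k$ the structure is the product of $(0,1)$ with a smooth structure on $A_i\times\R^k$. Take $\eps$ and $\Theta_\sigma$ satisfying Proposition \ref{prop:collar}(i). By \eqref{eq:charts}, each $V_\sigma\times\R^{km+5}$ is now a product of smooth manifolds. For $\sigma\subset\tau$, the structures from $V_\sigma$ and $V_\tau$ agree on the overlap, by (i) and the product structures on the collars. In general $V_\sigma\cap V_\tau\subset V_{\sigma\cup\tau}$, the intersection being empty if $\sigma\cup\tau\notin K$. We obtain a smooth structure on $Z^+\times\R^{km+5}$. By (T1) and (T5), applied to $r\times\mathrm{id}$, this manifold is homeomorphic to $Z\times\R^{km+5}$.

Finally, if $Z$ is a stably smoothable topological manifold, it is smoothable by (T3) when $N\geq5$, and by (T2) when $N\leq4$.
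\end{proof}

\subsection{The tangent bundle, and products of cones}
Suppose that $Z$ is smoothable and $N\geq5$. For the structure just constructed, \emph{the stable tangent bundle of $Z$ is the sum of the pull-backs of the tangent bundles of the $\wh X_i\times\R^k$.}

To see this, choose smooth non-decreasing functions $\alpha,\beta\co[0,1]\to[0,1]$ with $\alpha'+\beta'>0$. Near $0$ let $\alpha(t)=t$ and let $\beta$ be a positive constant. For $t\geq\eps/2$ let $\alpha$ be a constant less than $1$ and let $\beta(t)=t$. Replacing each $t_i$ by $\alpha(t_i)$, and recording the point $(\beta(t_i))_i\in P^\circ$, gives a map
\[
Z^+\times\R^{km+5}\longrightarrow\prod_i(\wh X_i\times\R^k)\times(P^\circ\times\R^5).
\]
Around a given point use the chart $V_\sigma$ with $\sigma=\{i\mid t_i<\eps\}$. There the map is the product of an identity map with $m$ smooth embeddings of codimension one. The normal vector of the plane curve $(\alpha,\beta)$, taken in each of the $m$ coordinates, frames the normal bundle. Since $P^\circ$ is contractible, the assertion follows.

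\begin{cor}
Suppose that $K$ is not a cone, and let the $A_i$ be compact polyhedra of positive dimension, with cones $CA_i$. Then $(\underline{CA},\underline A)^K$ is a topological manifold if and only if $K$ and all $A_i$ are generalized homology spheres. In that case it has a smooth structure, which can be chosen stably parallelizable if its dimension is at least $5$.
\end{cor}
\begin{proof}
Here $\wh X_i$ is the open cone on $A_i$, and $d_i\geq2$. If $A_i$ is a generalized homology sphere, then $\wh X_i\times\R^5$ is a contractible manifold. It is smoothable by (T4), and parallelizable.
\end{proof}

\section{Subgroups of the coordinate action}\label{sec:equi}
In this section $K$ is a generalized homology $(n-1)$--sphere. Let $\F$ be $\R$ or $\C$, with unit disk $D$ and unit sphere $S$. Put $Z=(D,S)^K$, let $G=S\times\cdots\times S$ be $\Z_2^m$ or $T^m$, and let $H\subset G$ be a closed subgroup. The action of $H$ is \emph{locally linear} if every orbit $Hz$ has a neighborhood $H\times_{H_z}V$, where $V$ is a representation of the isotropy group $H_z$ (cf.~\cite[Chapter IV]{Bre72}). It is \emph{smoothable} if it is smooth for some smooth structure on $Z$. Smoothable actions are locally linear.

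For $\sigma\subset[m]$, let $G^\sigma$ be the coordinate subgroup supported on $\sigma$, and put $H_\sigma=H\cap G^\sigma$.

\begin{defin}
A simplex $\tau\in K$ is \emph{essential} if for each $i\in\tau$ some element of $H_\tau$ has $i$-th coordinate different from $1$. For such $\tau$ we put
\[
e(\tau)=\dim G/HG^\tau,\qquad d(\tau)=n-\#\tau+e(\tau).
\]
The subcomplex $L_H\subset K$ consists of the simplices that contain no essential $\tau$ with $d(\tau)\leq4$.
\end{defin}

The empty simplex is essential, and so is any simplex that is a union of essential ones. The function $d$ decreases as $\tau$ grows. The isotropy group of $z\in Z$ is $H_\tau$, where $\tau$ is the largest essential face of $\{i\mid z_i=0\}$. For essential $\tau$ put
\[
Z_\tau=\{z\in Z\mid z_i=0\text{ for } i\in\tau\},\qquad
Z_\tau^\circ=Z_\tau\setminus\bigcup_{\rho\supsetneq\tau\text{ essential}}Z_\rho .
\]
Thus $H/H_\tau$ acts freely on $Z_\tau^\circ$. The quotients $M_\tau=Z_\tau^\circ/H$ are the orbit-type \emph{strata} of $Z/H$, and $\dim M_\tau=d(\tau)$.

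\begin{thm}\label{thm:equi}
Let $H$ be any closed subgroup of $G$.
\begin{enumerate}
\item The action of $H$ on $Z$ is locally linear if and only if $\Lk(\tau)$ is simply connected for every essential $\tau$ with $e(\tau)=0$ and $\#\tau\leq n-4$.
\item Suppose that the action is locally linear. Then the chain \eqref{eq:chain} is a cycle of $L_H$. If its class
\[
\mu_H(K)=[c_K]\in\wt H_{n-5}(L_H;\Z_2)
\]
vanishes, then the action is smoothable.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Let $z\in Z$ have isotropy group $H_\tau$, with $\tau$ essential, and put $\sigma=\sigma_z\supset\tau$. Then $z$ has the invariant open neighborhood $Y\times P_\sigma^\circ$, where $Y=(D\setminus S)^\sigma\times G^{[m]\setminus\sigma}$. The group $H$ acts smoothly on $Y$ and trivially on $P^\circ_\sigma$. The slice theorem for $Y$ and a count of dimensions give a neighborhood of $Hz$ of the form
\[
H\times_{H_\tau}(\F^\tau\times\R^k\times P_\sigma^\circ),\qquad k=\#(\sigma\setminus\tau)+e(\tau),
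\]
where $H_\tau$ acts only on $\F^\tau$. The corresponding open subset of $M_\tau$ is $\R^k\times P_\sigma^\circ$. The strata of a locally linear action are manifolds, so the action is locally linear if and only if all these spaces $\R^k\times P^\circ_\sigma$ are manifolds. By (T1) this is automatic if $k>0$. If $k=0$, then $\sigma=\tau$ and $e(\tau)=0$, and every such $\tau$ occurs. By (T1) the open cone $P^\circ_\tau$ is a manifold if and only if $\#\tau\geq n-3$ or $\Lk(\tau)$ is simply connected.

(2) Let $\sigma\in K\setminus L_H$, so that $\sigma$ contains an essential $\tau$ with $d(\tau)\leq4$. Then either $\#\sigma\geq n-3$, or $\sigma=\tau$, $\#\tau=n-4$ and $e(\tau)=0$. By (1) and the Poincar\'e conjecture, $\Lk(\sigma)$ is a PL sphere of dimension $\leq3$ in both cases. So Proposition \ref{prop:collar} applies to $L_H$, and $c_K$ is a cycle of $L_H$. Assume from now on that $\mu_H(K)=0$.

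Let $B_\eps\subset\F$ be the open disk of radius $\eps$. For $\tau\in K$ we have
\[
O_\tau(\eps):=\{z\in Z\mid|z_i|<\eps\text{ for } i\in\tau\}=B_\eps^\tau\times Z_\tau .
\]
Call a smooth structure $\Omega$ on $Z\times\R^5$ \emph{tame} if $H$ acts smoothly and, for some $\eps$ and every essential $\tau$, the restriction of $\Omega$ to $O_\tau(\eps)\times\R^5$ is the product of $B_\eps^\tau$ with a smooth structure $\Omega_\tau$ on $Z_\tau\times\R^5$. Say that $\Omega$ \emph{splits at $\tau$} if $\Omega_\tau$ is the product of a smooth structure on $Z_\tau$ with $\R^5$. We need a tame structure that splits at $\emptyset$.

\emph{Step 1: a tame structure.} Take $\eps$ and $\Theta_\sigma$ from Proposition \ref{prop:collar}. The sets
\[
\{|z_i|<\eps\text{ for } i\in\sigma,\ z_j\neq0\text{ for } j\notin\sigma\}\times\R^5
=B_\eps^\sigma\times G^{[m]\setminus\sigma}\times(P_\sigma^\circ\times\R^5)
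\]
cover $Z\times\R^5$. Give them the product structures. These agree on overlaps, as in the proof of Theorem \ref{thm:char}(3), by (i) and the smoothness of polar coordinates away from $0$. The resulting structure is $G$-invariant. Since $O_\tau(\eps)\times\R^5$ is covered by the sets with $\sigma\supset\tau$, it is tame, and by (ii) it splits at every essential $\tau$ with $d(\tau)\leq4$.

We treat the remaining essential simplices in order of decreasing cardinality. Let $\tau$ be the next one, and let $\Omega$ be a tame structure that splits at all simplices treated so far, including those of Step 1. These include every essential $\rho\supsetneq\tau$, and no face of $\tau$.

\emph{Step 2: straightening over $Z_\tau$.} Let $C$ be the union of the sets $Z_\tau\cap\overline{O_\rho(\eps/2)}$ over essential $\rho\supsetneq\tau$. It is a closed invariant neighborhood of $Z_\tau\setminus Z_\tau^\circ$ in $Z_\tau$, and $\Omega_\tau$ is a product with $\R^5$ over a neighborhood of $C$. We claim that there is an equivariant isotopy $h_t$ of $Z_\tau\times\R^5$, starting at the identity and fixed over $C$, such that $h_1^*\Omega_\tau$ is a product with $\R^5$.

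The structure $\Omega_\tau$ makes $Z_\tau^\circ\times\R^5\to M_\tau\times\R^5$ a smooth principal $H/H_\tau$-bundle. By (1), $M_\tau$ is a topological manifold, of dimension $d(\tau)\geq5$. So (T3) gives an isotopy of the base, fixed over a neighborhood of the image of $C\cap Z_\tau^\circ$, which makes the structure on the base a product with $\R^5$. By the covering homotopy theorem it lifts to an equivariant isotopy, fixed over the same neighborhood. Pull back $\Omega_\tau$ by the end of this isotopy, and call the result $\Omega'$.

Restricting the smooth bundle $\Omega'$ to $M_\tau\times\{0\}$ gives a smooth structure $\omega$ on $Z_\tau^\circ$. The identity map from $\omega\times\R^5$ to $\Omega'$ is a continuous isomorphism of smooth principal bundles over the same smooth base, and it is smooth over a neighborhood of $C\cap Z_\tau^\circ$. Such isomorphisms are the sections of a smooth fiber bundle. Hence this one can be deformed to a smooth one, without change over $C$. Composing the two isotopies, and extending by the identity over $Z_\tau\setminus Z_\tau^\circ$, proves the claim.

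\emph{Step 3: extension to $Z$.} Choose a continuous $\lambda\co[0,1]\to[0,1]$ equal to $1$ on $[0,\eps/4]$ and to $0$ on $[\eps/2,1]$. Define an equivariant homeomorphism $g$ of $Z\times\R^5$ by
\[
g(w,y)=(w,h_{t(w)}(y)),\qquad t(w)=\prod_{i\in\tau}\lambda(|w_i|),
\]
for $(w,y)\in B_\eps^\tau\times(Z_\tau\times\R^5)$, and by the identity elsewhere. We check that $g^*\Omega$ is tame, with $\eps/4$ in place of $\eps$. Let $\rho$ be essential.

Suppose that $\rho\not\subset\tau$. If $O_\rho(\eps/4)$ meets $O_\tau(\eps)$, then $\rho\cup\tau$ is an essential simplex strictly containing $\tau$, and the intersection lies in $B_\eps^\tau\times C$. So $g$ is the identity over $O_\rho(\eps/4)$, and the structure there is unchanged. In particular, the splittings obtained earlier are kept.

Suppose that $\rho\subset\tau$. Over $O_\rho(\eps/4)$ the function $t$ does not depend on the coordinates in $\rho$. So there $g$ is the product of the identity of $B_{\eps/4}^\rho$ with a homeomorphism of $Z_\rho\times\R^5$, and $g^*\Omega$ is again a product. For $\rho=\tau$ this homeomorphism is $h_1$.

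Thus $g^*\Omega$ is tame and splits at $\tau$ as well. The induction ends with $\tau=\emptyset$.
\end{proof}

\subsection{Applications of Theorem \ref{thm:equi}}
If no essential $\tau$ satisfies both $\#\tau\leq n-3$ and $d(\tau)\leq4$, then $L_H$ contains the $(n-4)$-skeleton of $K$. In that case
\begin{equation}\label{eq:vanish}
\wt H_{n-5}(L_H;\Z_2)=\wt H_{n-5}(K;\Z_2)=0 .
\end{equation}
Since $d(\tau)\geq n-\#\tau$, we obtain the following.

\begin{cor}\label{cor:iff}
Suppose that no stratum of $Z/H$ has dimension $3$ or $4$, or that all $3$-dimensional links in $K$ have Rochlin invariant zero. Then smoothability, local linearity and the condition on links in Theorem \ref{thm:equi}(1) are equivalent.
\end{cor}

For $H=G$ every simplex is essential and $e=0$. The condition on links then forces $c_K=0$, and we recover the criterion of \cite{CJ26} and \cite{Dav14}, in the form that all links of dimension $\geq3$ are simply connected. For many other subgroups no condition is needed.

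\begin{cor}\label{cor:sub}
For every generalized homology $(n-1)$--sphere $K$ on $[m]$, the action of $H$ on $Z$ is smoothable in each of the following cases:
\begin{enumerate}
\item[(a)] $\F=\C$ and $H$ lies in a coordinate subtorus $T^{m-2}$;
\item[(b)] $\F=\C$ and $\dim H\leq m-n+1$;
\item[(c)] $Z$ is a topological manifold and $H$ acts freely.
\end{enumerate}
In particular, the quotient of a (real) moment-angle manifold by any freely acting closed subgroup of $G$ is a smoothable manifold.
\end{cor}
\begin{proof}
Let $\tau$ be essential with $\#\tau\leq n-3$. In case (a) we have $HG^\tau\subset T^{m-2}$, so $e(\tau)\geq2$. In case (b), $e(\tau)\geq m-\#\tau-\dim H\geq2$. Thus $d(\tau)\geq5$. So the condition of Theorem \ref{thm:equi}(1) is vacuous, and \eqref{eq:vanish} holds.

In case (c) with $\F=\C$, the group $H$ meets $G^\sigma$ trivially for a maximal simplex $\sigma$, so $\dim H\leq m-n$ and (b) applies. For $\F=\R$, the free action of the finite group $H$ is locally linear. Only $\emptyset$ is essential, so $L_H$ is either $K$ or void, and $\mu_H(K)=0$.
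\end{proof}

\section{An application of Rochlin's theorem}\label{sec:non}
We now give a family in which $\mu_H(K)$ is exactly the obstruction. The signature computation in an infinite cyclic cover is Novikov's well-known argument (compare \cite{Sie70}).

\begin{thm}\label{thm:non}
Let $K$ be a triangulated homology $3$--sphere on $[m]$, let $a_1,\ldots,a_m\geq2$ be integers, and put
\[
H=\{h\in T^m\mid h_1^{a_1}\cdots h_m^{a_m}=1\}.
\]
Then $H$ acts locally linearly on $Z=(D^2,S^1)^K$. The action is smoothable if and only if $\mu(|K|)=0$.
\end{thm}

If the $a_i$ have greatest common divisor $1$, then $H$ is a torus of dimension $m-1$.

\begin{proof}
Since $H$ contains $\prod_i\Z_{a_i}$, every simplex is essential. We have $e(\emptyset)=1$, and $HG^\tau=G$ for $\tau\neq\emptyset$. So the action is locally linear, $L_H=\{\emptyset\}$, and $\mu_H(K)=\mu(|K|)$ in $\wt H_{-1}(L_H;\Z_2)=\Z_2$. Theorem \ref{thm:equi} gives one implication.

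Suppose now that $H$ acts smoothly for some smooth structure on $Z$. We shall find a smooth spin $4$--manifold of signature zero bounded by $|K|$.

\emph{Step 1: smooth substitutes for the coordinates.} The set $Z_i=\{z_i=0\}$ is the fixed set of $\Z_{a_i}$, so it is a smooth invariant submanifold of codimension $2$. Identify an invariant tubular neighborhood with its normal bundle $\nu$, equipped with an invariant metric. Near $Z_i$ the continuous function $z_i$ is the projection of a topological product. Hence it pulls back a generator of $H^2(\C,\C\setminus0)$ to a Thom class of $\nu$. With the resulting orientation, $\nu$ is a Hermitian $H$-line bundle, and $u_i=z_i/|z_i|$ has degree one on each normal circle.

On each unit normal circle we can write, in a unique way,
\[
u_i(v)=\ell(v)\exp(\sqrt{-1}\,\gamma(v)),
\]
where $\ell$ is a complex linear isometry from the fiber to $\C$ and $\gamma$ is a real function of mean zero. By uniqueness $\ell$ and $\gamma$ are continuous, $\gamma$ is invariant, and $\ell(hv)=h_i\ell(v)$. Deform $\gamma$ to zero and apply equivariant smooth approximation. This shows that $u_i\co Z\setminus Z_i\to S^1$ is equivariantly homotopic to a smooth map which near $Z_i$ has the form $\ell'(v)/|v|$, with $\ell'$ a smooth fiberwise linear isometry. Multiply this map by a positive smooth invariant function on $Z\setminus Z_i$ equal to $|v|$ near $Z_i$. We obtain a smooth function $f_i\co Z\to\C$ with $f_i(hz)=h_if_i(z)$, which vanishes exactly on $Z_i$ and is a submersion there.

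Put $f=(f_1,\ldots,f_m)\co Z\to\C^m$. The principal stratum $M=M_\emptyset$ is a smooth $5$--manifold, homeomorphic to $P^\circ\times G/H=P^\circ\times S^1$. The invariant function
\[
\varphi=\prod_i(f_i/|f_i|)^{a_i}
\]
defines a smooth map $M\to S^1$, homotopic to the projection $\prod_iu_i^{a_i}$. After multiplying $f_1$ by a constant of modulus one, we may assume that $1$ is a regular value of $\varphi$.

\emph{Step 2: a spin filling.} Put $V=f^{-1}([0,\infty)^m)$. We claim that $f$ is transverse to every open face of this orthant. Let $z\in V$ and $\tau=\{i\mid f_i(z)=0\}$. The normal space of the face containing $f(z)$ is $\C^\tau\oplus\sqrt{-1}\,\R^{[m]\setminus\tau}$.

If $\tau\neq\emptyset$, the tangent space of the orbit maps onto the second summand, because $HG^\tau=G$. The set $Z_\tau$ has codimension $2\#\tau$ and is the fixed set of $\prod_{i\in\tau}\Z_{a_i}$, so its tangent space is $\bigcap_{i\in\tau}T_zZ_i$. Hence $(df_i)_{i\in\tau}$ maps onto the first summand. If $\tau=\emptyset$, the orbit supplies the hyperplane $\sum_ia_iy_i=0$ of $\sqrt{-1}\,\R^m$, and the regularity of $\varphi$ supplies the remaining direction. This proves the claim.

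Thus $V$ is a compact smooth $4$--manifold with corners, with trivial normal bundle in $Z$. Since $Z$ is $2$-connected \cite[Section 4.3]{BP15}, $V$ is spin. Its boundary is $V\cap\bigcup_iZ_i$. For $\tau\neq\emptyset$ we have $H/H_\tau\cong G/G^\tau$. So each $H$-orbit in $\bigcup_iZ_i$ is a $G$-orbit, and meets $V$ exactly once. Therefore
\[
\partial V\cong\Bigl(\bigcup_iZ_i\Bigr)/G=\bigcup_iP_{\{i\}}\cong|K|.
\]
After rounding corners, Rochlin's theorem gives $\mathrm{sign}(V)\equiv8\mu(|K|)\pmod{16}$, whichever orientations are chosen on the components of $V$.

\emph{Step 3: the signature.} A principal orbit meets $V$ if and only if $\varphi=1$ on it, and then it meets $V$ once. So the interior $V^\circ$ is identified with $\varphi^{-1}(1)\subset M$. As $\varphi$ induces an isomorphism of fundamental groups, $V^\circ$ is also the regular level $\wt\varphi^{-1}(0)$ of a lift $\wt\varphi\co\wt M\to\R$ to the contractible universal cover.

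Let $W_+$ and $W_-$ be the sets $\wt\varphi\geq0$ and $\wt\varphi\leq0$, and orient $V^\circ$ as $\partial W_+$. With real coefficients, the Mayer--Vietoris sequence gives $H_2(V^\circ)\cong H_2(W_+)\oplus H_2(W_-)$. So $H_2(V^\circ)$ is the sum of the kernels of the maps to $H_2(W_+)$ and $H_2(W_-)$. The intersection form vanishes on each kernel, since $V^\circ$ is the boundary of each of the oriented manifolds $W_\pm$. Hence $\mathrm{sign}(V)=0$, and $\mu(|K|)=0$.
\end{proof}

\begin{exm}\label{exm:sphere}
Let $K_0$ triangulate the Poincar\'e homology sphere, and let $H_0$ be a torus as in Theorem \ref{thm:non}, acting on $Z_0=(D^2,S^1)^{K_0}$. For $k\geq1$ put $K=K_0*\partial\Delta^k$, so that $n=k+4$ and $(D^2,S^1)^K=Z_0\times S^{2k+1}$. Let $H=H_0\times S^1$, where the circle acts on $S^{2k+1}$ with weights $(2,1,\ldots,1)$. This subtorus has dimension $m-n+3$, with $m$ the number of vertices of $K$, and it acts locally linearly.

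The fixed set of $-1\in S^1$ is $Z_0\times S^1$, and its quotient by the circle is $Z_0$. A smoothing of the $H$-action would therefore give a smoothing of the $H_0$-action, which does not exist. For $k\geq2$, the double suspension theorem shows that $|K|$ is homeomorphic to a sphere.
\end{exm}

\begin{remark}\label{rem:open}
Theorem \ref{thm:non} and Example \ref{exm:sphere} show that, for $n\geq4$, the bound in Corollary \ref{cor:sub}(b) can be raised by at most one. We do not know whether every subgroup of dimension $m-n+2$, or every coordinate subtorus $T^{m-1}$, acts smoothably. Nor do we claim that $\mu_H(K)=0$ is necessary in general. In these cases strata homeomorphic to $\R^3\times S^1$ can occur, and the problem appears to be tied to the existence of a smooth structure on $S^3\times S^1$ with non-zero Rochlin invariant (cf.~\cite{Sch76}).
\end{remark}

\section{Proof of Proposition \ref{prop:collar}}\label{sec:proof}
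Call a set of simplices of $K$ \emph{upward closed} if its complement is a subcomplex. The number $\eps$ will be decreased finitely many times.

\emph{Step 1: faces of low dimension.} Let $\mathcal U$ consist of the simplices of $K\setminus L$ and all simplices with $\#\sigma\geq n-3$. It is upward closed. For $\sigma\in\mathcal U$, the space $P^\circ_\sigma$ is a PL manifold of dimension $\leq4$. By descending induction on $\#\sigma$, we construct compatible smooth structures $\theta_\sigma$ on these manifolds, such that for $\tau\supset\sigma$ the structure $\theta_\sigma$ restricts to $(0,\eps)^{\tau\setminus\sigma}\times\theta_\tau$.

Suppose that the $\theta_\tau$ with $\tau\supsetneq\sigma$ are given. The open sets $(0,\eps)^{\tau\setminus\sigma}\times P_\tau^\circ\subset P_\sigma^\circ$ belonging to $\tau$ and $\tau'$ meet in the set belonging to $\tau\cup\tau'$, or are disjoint if $\tau\cup\tau'\notin K$. So their product structures agree, and define a compatible smooth structure on their union. After halving $\eps$, it extends over $P_\sigma^\circ$ by (T2).

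If $\emptyset\in\mathcal U$, then $c_K=0$, and $\Theta_\sigma=\theta_\sigma\times\R^5$ proves the proposition. Otherwise, the same gluing gives a compatible smooth structure $\theta$ on the union of the open sets \eqref{eq:collar} with $\sigma\in\mathcal U$.

\emph{Step 2: the obstruction.} By (T1), $W=P^\circ\times\R^5$ is a topological manifold. For an upward closed $\mathcal V\subset\mathcal U$, put
\[
P(\mathcal V)=\bigcup_{\sigma\in\mathcal V}P_\sigma,\qquad
C(\mathcal V)=\bigcup_{\sigma\in\mathcal V}(0,\eps/2]^\sigma\times P_\sigma^\circ .
\]
The set $C(\mathcal V)$ is closed in $P^\circ$, and $\theta$ is defined near it. Collapsing $[0,\eps/2]$ to $0$ in each coordinate gives a homotopy equivalence of pairs $(P^\circ,C(\mathcal V))\to(P,P(\mathcal V))$.

Each $P_\sigma$ is the cone on a generalized homology $(n-\#\sigma-1)$--sphere. So these cones compute cohomology in the same way as the cells of a CW complex. With $\Z_2$ coefficients, the coboundary of the cochain dual to $P_\tau$ is the sum of the cochains dual to the $P_\sigma$, where $\sigma$ runs over the facets of $\tau$. Hence
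\begin{equation}\label{eq:dual}
H^4(W,C(\mathcal V)\times\R^5;\Z_2)\cong H^4(P,P(\mathcal V);\Z_2)\cong\wt H_{n-5}(K\setminus\mathcal V;\Z_2),
\end{equation}
naturally in $\mathcal V$.

Take $\mathcal V=\mathcal U$ first. The complex $K\setminus\mathcal U$ has dimension at most $n-5$, so \eqref{eq:dual} identifies the Kirby--Siebenmann class of $\theta\times\R^5$ with a cycle. Let $\sigma\notin\mathcal U$ and $\#\sigma=n-4$. The coefficient of $\sigma$ in this cycle is found by restricting the class to the open set $(0,\eps/2)^\sigma\times P_\sigma^\circ\times\R^5$. Within this set, $C(\mathcal U)\times\R^5$ is given by the condition that $p_j\leq\eps/2$ for some $j\notin\sigma$. That condition defines the complement of a smaller open cone in $P_\sigma^\circ$. By (T4) the coefficient is $\mu(\Lk(\sigma))$. The simplices of $\mathcal U$ contribute nothing to \eqref{eq:chain}, so the cycle is $c_K$. In particular, $c_K$ is a cycle of $K\setminus\mathcal U\subset L$.

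Now take $\mathcal V=K\setminus L$. By naturality, the Kirby--Siebenmann class relative to $C(\mathcal V)\times\R^5$ is $[c_K]\in\wt H_{n-5}(L;\Z_2)$, which we assume to be zero. The other obstructions lie in $H^{k+1}(P,P(\mathcal V);\pi_k(\mathrm{Top}/\mathrm O))$ with $k\geq7$. These groups vanish, because $P$ is contractible and $\dim P(\mathcal V)\leq4$. So, after halving $\eps$, there is a smooth structure $\Theta$ on $W$ which restricts to $(0,\eps)^\sigma\times\theta_\sigma\times\R^5$ for all $\sigma\in K\setminus L$.

\emph{Step 3: the remaining collars.} We treat the non-empty simplices of $L$ in order of decreasing cardinality. Let $\sigma$ be the next one. Assume that $\Theta$ has the form $(0,\eps)^\rho\times\Theta_\rho$ on $(0,\eps)^\rho\times P_\rho^\circ\times\R^5$ for each $\rho$ that lies in $K\setminus L$ or has already been treated. These include all $\rho\supsetneq\sigma$, and no face of $\sigma$.

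By (T1), $V=P_\sigma^\circ\times\R^5$ is a topological manifold of dimension $\geq5$. On $(0,\eps)^\sigma\times V$, the structure $\Theta$ is a product with $(0,\eps)^\sigma\cong\R^{\#\sigma}$ over the open subset $\bigcup_{j\notin\sigma}\{p_j<\eps\}$ of $V$. Apply (T3) with $C=\bigcup_{j\notin\sigma}\{p_j\leq\eps/2\}$, and extend the isotopy by the identity to $W$. The new structure has the form $(0,\eps)^\sigma\times\Theta_\sigma$ on $(0,\eps)^\sigma\times V$. Every earlier $\rho$ contains some $j\notin\sigma$, so the structure on $(0,\eps/2)^\rho\times P^\circ_\rho\times\R^5$ has not changed. Halve $\eps$ and continue.

At the end put $\Theta_\emptyset=\Theta$. For $\sigma\subset\tau$, comparing the two descriptions of $\Theta$ on $(0,\eps)^\tau\times P_\tau^\circ\times\R^5$ gives (i). The structures $\Theta_\sigma=\theta_\sigma\times\R^5$ with $\sigma\in K\setminus L$ were never altered, which gives (ii). \qed

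\end{document}
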